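\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{fact}[theorem]{\indent\sc Fact}
\newtheorem*{theoremA}{\indent\sc Theorem~A}
\newtheorem*{theoremB}{\indent\sc Theorem~B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}

\title{\uppercase{Short proofs of the Fujimori-L\'opez theorems on nonorientable maximal surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of the two main theorems of Fujimori and L\'opez on complete nonorientable maxfaces in the Lorentz-Minkowski 3-space. The restrictions on the degree of the Gauss map are obtained from one fibre and one loop. The period function of the one-ended maximal Klein bottles is shown to be convex for positive values of a suitable parameter, and the uniqueness of these surfaces is read off from the divisor of the Gauss map.
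\end{abstract}

\section*{Introduction}

Spacelike surfaces of the Lorentz-Minkowski space $\L^3$ whose mean curvature vanishes are called maximal. They have a Weierstrass representation \cite{Ko}, but by Calabi's theorem \cite{Ca} the only complete regular ones are planes. Umehara and Yamada \cite{UY} developed a global theory for \emph{maxfaces}, which may have lightlike singularities but have no branch points.

The nonorientable theory was begun by Fujimori and L\'opez \cite{FuL}, and further examples were found by Fujimori and Kaneda \cite{FK} and by Kaneda \cite{Ka}. A complete nonorientable maxface is defined on a closed surface $\overline{M}'$ with finitely many points, the ends, removed. This paper gives simpler proofs of both main theorems of \cite{FuL}. The first one is topological.

\begin{theoremA}
Every complete nonorientable maxface has the following properties.
\begin{enumerate}
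\item[{\rm (i)}] The degree of its Gauss map is even and at least $4$.
\item[{\rm (ii)}] If all its ends are embedded, then $\chi(\overline{M}')$ is even.
\end{enumerate}
\end{theoremA}

In \cite{FuL} the parity is deduced from an existence theorem for meromorphic functions and from Meeks' theorem on branched covers \cite{Me}, and the lower bound is proved separately for genus one, genus two and higher genus. Here the parity is seen on a single fibre of the Gauss map, and one residue argument gives the lower bound in every genus.

The second theorem concerns the least possible degree. By a similarity we mean an isometry of $\L^3$ composed with a homothety.

\begin{theoremB}
Up to similarities and reparametrizations, there are exactly two complete maxfaces which are one-ended Klein bottles, have Gauss map of degree four and admit at least four symmetries. They are the surfaces $KB_1$ and $KB_2$ of \cite{FuL}.
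\end{theoremB}

The hardest step is to show that a certain period has exactly two zeros as a function of a real parameter $r$. In \cite{FuL} this requires four limits, two special values, and a sign analysis of the derivative at a possible zero after reduction to two elliptic integrals. The paper \cite{FK} follows the same plan in higher genus and refers to \cite{FuL} for the Klein bottle. Our main observation is that, in the parameter $s=1/r$, the period is a constant multiple of
\[
h(s)=\int_0^\pi\left(\sqrt{1+s^2\sin^2\theta}-\frac{s}{\sqrt{1+s^2\sin^2\theta}}\right)\cos^2\theta\,d\theta,
\]
whose integrand is convex in $s>0$. For the uniqueness we use a flat coordinate, in which the symmetries can only be $\pm u$ and $\pm\bar u$. This replaces the Riemann-Hurwitz arguments of \cite{FuL}, and only one family of Weierstrass data has to be computed instead of four.

Several ingredients are borrowed. The Weierstrass data of $KB_1$ and $KB_2$, the reduction to a single period and the device of subtracting an exact form come from \cite{FuL}, which follows L\'opez \cite{L}. The maximum principle and the residue of the height differential are also used in \cite{FuL}. The parity argument is the familiar one for real curves without real points (see \cite{GH}), and the flat model was used for minimal Klein bottles by Kusner and Schmitt \cite{KS}. No result of \cite{FuL} is assumed below.

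\section{Preliminaries}

We give $\L^3$ the metric $dx_1^2+dx_2^2-dx_3^2$. By \cite{Ko,UY}, the maxfaces on a Riemann surface $M$ which do not lie in a horizontal plane are the maps
\[
X=\Re\int(\phi_1,\phi_2,\phi_3),\qquad
\phi_1=\frac i2\Big(\frac1g-g\Big)\phi_3,\qquad
\phi_2=\frac12\Big(\frac1g+g\Big)\phi_3,
\]
where $g$ is a meromorphic function with $|g|\not\equiv1$, $\phi_3\not\equiv0$ is a holomorphic 1-form, and
\begin{align}
&\ord_p\phi_3=|\ord_p g| &&\text{for all } p\in M, \label{eq:R}\\
&\Re\int_\gamma(\phi_1,\phi_2,\phi_3)=0 &&\text{for all } \gamma\in H_1(M,\Z). \label{eq:P}
\end{align}
Condition \eqref{eq:R} says that the $\phi_j$ are holomorphic and have no common zero, and \eqref{eq:P} is the period condition. The induced metric is
\begin{equation}\label{eq:metric}
ds^2=\frac14\Big(\frac1{|g|}-|g|\Big)^2|\phi_3|^2 .
\end{equation}
The function $g$ is the stereographic projection of the unit normal, which is vertical exactly where $g=0$ or $\infty$. A rotation about the $x_3$-axis keeps $\phi_3$ and multiplies $g$ by an arbitrary constant of modulus one.

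The maxface is \emph{complete} if $ds^2$ agrees with a complete Riemannian metric outside a compact set. We need the following standard result of the orientable theory.

\begin{theorem}[{\cite[Section 4]{UY}, \cite{FeL}}]\label{th:known}
If $X$ is complete, then $M$ is a compact Riemann surface $\overline M$ minus a finite nonempty set of ends, $g$ and $\phi_3$ are meromorphic on $\overline M$, and $|g|\ne1$ at the ends. At an end $p$, the largest pole order of $\phi_1,\phi_2,\phi_3$ is $\mu_p+1$, where $\mu_p\ge1$ is the winding number of the end. Moreover,
\[
2\deg g=-\chi(\overline M)+\sum_p(\mu_p+1).
\]
\end{theorem}

An end is \emph{embedded} when $\mu_p=1$.

\section{Nonorientable maxfaces}

Let $M'$ be a connected nonorientable surface with a conformal structure. We write $\pi:M\to M'$ for its orientable double cover and $I$ for the deck transformation, an antiholomorphic involution without fixed points. A map $X':M'\to\L^3$ is a (complete) \emph{nonorientable maxface} if $X=X'\circ\pi$ is a (complete) maxface. It cannot lie in a horizontal plane, since it would then immerse $M'$ in that plane.

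The relation $X\circ I=X$ gives $I^*\phi_j=\bar\phi_j$ for $j=1,2,3$, that is,
\begin{equation}\label{eq:I}
g\circ I=1/\bar g,\qquad I^*\phi_3=\bar\phi_3 .
\end{equation}
In particular $g$ is not constant, because $|g|\not\equiv1$. Conversely, if a maxface $X$ on $M$ satisfies \eqref{eq:I}, then $X\circ I-X$ is constant and changes sign under $I$. It therefore vanishes, and $X$ descends to $M'$.

In the complete case $I$ extends to $\overline M$. The extension has no fixed points, since an antiholomorphic involution has no isolated ones. We put $\overline M'=\overline M/\langle I\rangle$. The Gauss map of $X'$ is the map from $\overline M'$ to the disc $\overline\C/(\zeta\sim1/\bar\zeta)$ induced by $g$, and its degree is $\deg g$. If $X'$ has $n$ ends, with winding numbers $\mu_1,\dots,\mu_n$, then Theorem~\ref{th:known} gives
\begin{equation}\label{eq:JM}
\deg g=-\chi(\overline M')+\sum_{i=1}^n(\mu_i+1).
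\end{equation}

\begin{lemma}\label{lm:period}
Suppose that $(g,\phi_3)$ satisfies \eqref{eq:I} and that the $\phi_j$ are holomorphic on $M$. Let $\gamma\in H_1(M,\Z)$.
\begin{enumerate}
\item[{\rm (a)}] If $I_*\gamma=-\gamma$, then the period condition holds along $\gamma$.
\item[{\rm (b)}] If $I_*\gamma=\gamma$, then it holds along $\gamma$ if and only if $\int_\gamma\phi_3=\int_\gamma g\phi_3=0$. In that case $\int_\gamma\phi_3/g=0$ as well.
\end{enumerate}
If the $\phi_j$ are meromorphic on $\overline M$ without residues, the same is true for $\gamma\in H_1(\overline M,\Z)$.
\end{lemma}

\begin{proof}
We have $\int_{I_*\gamma}\phi_j=\overline{\int_\gamma\phi_j}$. Thus the three periods are imaginary in case (a) and real in case (b). In case (b) the period condition therefore says that $\phi_3$, $g\phi_3$ and $\phi_3/g$ all have zero integral along $\gamma$. The last two integrals are conjugate, since $I^*(g\phi_3)=\overline{\phi_3/g}$.
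\end{proof}

When $X'$ is complete with one end, we write $M=\overline M-\{P,I(P)\}$. Since $|g(P)|\neq1$, we may apply an isometry of $\L^3$ and assume that $g(P)=0$. We denote by $k\ge1$ the order of this zero, and we put $m=-\ord_P\phi_3$.

\begin{lemma}\label{lm:end}
If $X'$ is complete and has one end, then the $\phi_j$ have no residues, $m\ge2$, and $\mu_1+1=m+k\ge4$.
\end{lemma}

\begin{proof}
Let $\delta$ be a small positively oriented circle about $P$. Since $I$ reverses orientation, $-I(\delta)$ is positively oriented about $I(P)$. These two loops together bound in $M$, so $I_*\delta=\delta$. By Lemma~\ref{lm:period}, the forms $\phi_3$, $g\phi_3$ and $\phi_3/g$ have no residue at $P$, and hence none at $I(P)$.

If $m\le0$, the nonconstant function $X_3$ would extend harmonically to the compact surface $\overline M$. So $m\geq1$. A simple pole has a residue, whence $m\ne1$ and $m-k\ne1$. It follows that $m\ge2$ and $m+k\ge4$. The highest pole at $P$ is that of $\phi_3/g$, and its order is $m+k$.
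\end{proof}

\subsection{Topological congruence formulae}

\begin{theorem}\label{th:degree}
For a complete nonorientable maxface, $\deg g$ is even and at least $4$.
\end{theorem}

\begin{proof}
Choose a regular value $\zeta$ of $g:\overline M\to\overline\C$ with $|\zeta|=1$. By \eqref{eq:I}, the involution $I$ acts on $g^{-1}(\zeta)$, and it has no fixed points. So $\deg g$ is even.

The sum in \eqref{eq:JM} is at least $4$. This is clear if $n\ge2$, and it is Lemma~\ref{lm:end} if $n=1$. Since $\chi(\overline M')\le1$, we get $\deg g\ge3$, and so $\deg g\ge4$.
\end{proof}

\begin{corollary}\label{co:even}
If all the ends are embedded, then $\chi(\overline M')$ is even.
\end{corollary}

\begin{proof}
By \eqref{eq:JM}, $\chi(\overline M')=2n-\deg g$.
\end{proof}

This completes the proof of Theorem A.

\section{Maximal Klein bottles with one end}

A \emph{symmetry} of $X':M'\to\L^3$ is a diffeomorphism $S$ of $M'$ such that $X'\circ S=\widetilde S\circ X'$ for some isometry $\widetilde S$ of $\L^3$. It preserves $ds^2$, so it is conformal on the dense set of regular points, and therefore everywhere.

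For $s\in\R-\{0\}$, let $\overline M_s$ be the torus defined by
\[
w^2=\frac{z(z-s)}{1+sz},
\]
and consider on it the data
\begin{equation}\label{eq:data}
I(z,w)=\Big(-\frac1{\bar z},-\frac1{\bar w}\Big),\qquad
g=w\,\frac{z+1}{z-1},\qquad
\phi_3=i\,d\Big(z+\frac1z\Big).
\end{equation}
These are the data of \cite{FuL} with $r=1/s$. The involution $I$ has no fixed points, and substitution gives \eqref{eq:I}.

Put $P=(0,0)$, $Q=(s,0)$ and $M_s=\overline M_s-\{P,I(P)\}$. Let $D_a$ denote the fibre $z=a$, regarded as a divisor of degree two. Then
\begin{equation}\label{eq:div}
\begin{aligned}
(g)&=P+(Q+D_{-1})-I(P)-(I(Q)+D_1),\\
(\phi_3)&=(Q+D_{-1})+(I(Q)+D_1)-3P-3I(P).
\end{aligned}
\end{equation}
In particular the $\phi_j$ are holomorphic on $M_s$.

\begin{theorem}[Existence]\label{th:exist}
The data \eqref{eq:data} satisfy the period condition on $M_s$ for exactly two values $s_1,s_2\in\R-\{0\}$, and $s_1>2>s_2>1$. These values give complete one-ended maximal Klein bottles $KB_1$ and $KB_2$, each with Gauss map of degree four and with four symmetries. The two surfaces are not similar.
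\end{theorem}

\begin{proof}
The form $\phi_3$ is exact. The forms $\phi_1$ and $\phi_2$ change sign under $(z,w)\mapsto(z,-w)$, which fixes both ends, so they have no residues. We may therefore work in $H_1(\overline M_s,\Z)$.

A basis of this group is given by the closed curves $\gamma_1$ and $\gamma_2$ lying over the real segments from $0$ to $-1/s$ and from $0$ to $s$. The function $w$ is real on $\gamma_1$ and imaginary on $\gamma_2$. Hence the holomorphic form $\sigma=i\,dz/((1+sz)w)$ is imaginary along $\gamma_1$ and real along $\gamma_2$. It satisfies $I^*\sigma=\bar\sigma$, and a homology class of the torus is determined by its $\sigma$-period. Thus $I_*\gamma_1=-\gamma_1$ and $I_*\gamma_2=\gamma_2$. By Lemma~\ref{lm:period}, the period condition holds if and only if $g\phi_3=iw(z+1)^2z^{-2}dz$ has zero period on the class of $\gamma_2$.

To compute this period, put $R=(z-s)(1+sz)/z$. Differentiating with respect to $z$, we find
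\[
R'=\frac{s(z^2+1)}{z^2},\qquad
2R\,\frac{w'}{w}=R\Big(\frac1z+\frac1{z-s}-\frac s{1+sz}\Big)=\frac{sz^2+2z-s}{z^2}.
\]
So $2\,d(Rw)=(3sz^2+2z+s)z^{-2}w\,dz$, and therefore
\[
s\,\frac{(z+1)^2}{z^2}\,w\,dz=2\,d(Rw)-2(1+sz-s)\,\frac{w\,dz}{z}.
\]
The last term has no pole on $\gamma_2$. We parametrize this curve by
\[
z=s\sin^2\theta,\qquad w=\frac{is\sin\theta\cos\theta}{\Delta},\qquad
\Delta=\sqrt{1+s^2\sin^2\theta},\qquad 0\le\theta\le\pi .
\]
Then $1+sz=\Delta^2$ and $w\,dz/z=2is\,\Delta^{-1}\cos^2\theta\,d\theta$. The period of $g\phi_3$ is thus $4h(s)$, where
\[
h(s)=\int_0^\pi\Big(\Delta-\frac s\Delta\Big)\cos^2\theta\,d\theta .
\]

We now count the zeros of $h$. For $s\le1$ we have $h(s)>0$, because $\Delta^2>1\geq s$ when $0<\theta<\pi$. On $(0,\infty)$ the function $h$ is strictly convex, because
\[
\frac{\partial^2}{\partial s^2}\Big(\Delta-\frac s\Delta\Big)
=\Big(\frac1{\Delta^3}+\frac{3s}{\Delta^5}\Big)\sin^2\theta .
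\]
Next, $(\Delta^2-2)/\Delta<(\Delta^2-2)/\sqrt2$ whenever $\Delta\ne\sqrt2$, so
\[
h(2)<\frac1{\sqrt2}\int_0^\pi(4\sin^2\theta-1)\cos^2\theta\,d\theta=0 .
\]
Finally, bounded convergence gives $h(s)/s\to\int_0^\pi\sin\theta\cos^2\theta\,d\theta>0$ as $s\to\infty$. Hence $h$ has exactly two zeros, $s_1\in(2,\infty)$ and $s_2\in(1,2)$.

Let $s$ be one of them. Since $s\ne1$, the divisors $Q+D_{-1}$ and $I(Q)+D_1$ are disjoint, so \eqref{eq:div} gives $\deg g=4$ and \eqref{eq:R}. At $P$ the function $g$ vanishes and $\phi_3/g$ has a pole of order four. By \eqref{eq:metric}, $ds^2$ is nondegenerate and complete near $P$, and likewise near $I(P)$. We thus obtain a complete maxface on the once-punctured Klein bottle $M_s/\langle I\rangle$.

The maps $T_1(z,w)=(\bar z,\bar w)$ and $T_2(z,w)=(\bar z,-\bar w)$ fix $P$, commute with $I$, and satisfy
\[
T_1^*(\phi_1,\phi_2,\phi_3)=(\bar\phi_1,-\bar\phi_2,-\bar\phi_3),\qquad
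T_2^*(\phi_1,\phi_2,\phi_3)=(-\bar\phi_1,\bar\phi_2,-\bar\phi_3).
\]
They therefore generate a group of four symmetries.

A similarity between the two surfaces would lift to a holomorphic or antiholomorphic bijection $T:\overline M_{s_1}\to\overline M_{s_2}$ which takes $P$ to $P$ and commutes with $I$. Since $(z)=2P-2I(P)$, we would have $z\circ T=\alpha z$ or $\alpha\bar z$, and $z\circ I=-1/\bar z$ gives $|\alpha|=1$. Comparing the moduli of the branch values of $z$, we would get $\{s_1,1/s_1\}=\{s_2,1/s_2\}$. This contradicts $s_1>s_2>1$.
\end{proof}

\begin{remark}
Place the origin at the barycentre of the image of an orbit of $\langle T_1,T_2\rangle$. Then $T_j$ induces the half-turn about the $x_j$-axis, and it fixes $\gamma_j$ pointwise. So $X(\gamma_j-\{P\})$ lies on that axis. This set is connected and unbounded, and $T_1T_2$ shows that it is symmetric about the origin. This recovers the fact from \cite{FuL} that both surfaces contain the $x_1$- and $x_2$-axes.
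\end{remark}

For the converse we use the classical description of conformal Klein bottles.

\begin{fact}[{see \cite[Chapter 1]{AG}}]\label{fc:flat}
A compact Riemann surface of genus one with an antiholomorphic involution $I$ without fixed points can be written as $\C/(\Z+i\tau\Z)$, $\tau>0$, in such a way that $I(u)=\bar u+1/2$.
\end{fact}

\begin{theorem}[Uniqueness]\label{th:uniq}
Let $X'$ be a complete maxface on a once-punctured Klein bottle, with Gauss map of degree four and at least four symmetries. Then $X'$ is $KB_1$ or $KB_2$, up to a similarity and a reparametrization.
\end{theorem}

\begin{proof}
We use the notation of Lemma~\ref{lm:end}. By \eqref{eq:JM} we have $m+k=4$, so $(m,k)$ is $(2,2)$ or $(3,1)$. Let $Z$ be the divisor of zeros of $g$ in $M$. It has degree $4-k$, and it is disjoint from $I(Z)$, the divisor of poles of $g$ in $M$. By \eqref{eq:R} and \eqref{eq:I},
\begin{equation}\label{eq:Z}
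(g)=kP+Z-kI(P)-I(Z),\qquad(\phi_3)=Z+I(Z)-mP-mI(P).
\end{equation}

Take the coordinate $u$ of Fact~\ref{fc:flat} and translate it so that $P=0$. Then $I(u)=\bar u+c$ for some $c$. A symmetry has two lifts to $M$. Both extend to $\overline M$ and commute with $I$, and exactly one of them, say $T$, fixes $P$. Thus $T(u)=\alpha u$ or $\alpha\bar u$ with $|\alpha|=1$, and commutation with $I$ forces $\alpha=\pm1$. Since there are at least four symmetries, all four maps $\pm u$, $\pm\bar u$ occur. In particular they all fix $I(P)$.

Each of these maps $T$ preserves $Z$. Indeed, the linear part of the corresponding isometry of $\L^3$ preserves the limit normal line at $P$, which is the $x_3$-axis. So $T^*dX_3=\pm dX_3$, and $T$ preserves $|\phi_3|^2$ as well as $ds^2$. Near $P$ both $|g|$ and $|g\circ T|$ are less than one, so \eqref{eq:metric} gives $|g\circ T|=|g|$ there. By analyticity this holds everywhere.

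\medskip
{\em Case} 1. $(m,k)=(2,2)$.

The divisor $2I(Z)-4P$ of $\phi_3/g$ is invariant under $u\mapsto\bar u$. Write $\phi_3/g$ as a constant multiple of $f(u)\,du$, where $f(u)=u^{-4}+\cdots$. Then $\overline{f(\bar u)}=f(u)$, since both sides have the same divisor and the same leading term. So $f$ is real on the loop $\gamma(t)=t+i\tau/2$, $0\le t\le1$, which conjugation fixes pointwise. On this loop $f$ has no poles, and its zeros have even order. Hence it does not change sign, and $\int_\gamma\phi_3/g\ne0$. But $I_*\gamma=\gamma$ in $H_1(\overline M,\Z)$, so this contradicts Lemmas~\ref{lm:period} and \ref{lm:end}.

\medskip
{\em Case} 2. $(m,k)=(3,1)$.

The four fixed points of $u\mapsto-u$ are $P$, $I(P)$ and another pair $Q$, $I(Q)$. Conjugation fixes each of them, since the lattice is rectangular. Let $\wp$ be the Weierstrass function of the lattice, and put
\[
z=\frac{\lambda}{\wp(u)-\wp(c)},\qquad\lambda\in\R-\{0\}.
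\]
This function is even, has divisor $2P-2I(P)$ and satisfies $z(\bar u)=\overline{z(u)}$. We again write $D_a$ for its fibres. The product $z\cdot\overline{z\circ I}$ has no zeros or poles, so it is a constant $\varepsilon$. Composing with $I$ shows that $\varepsilon$ is real, and we choose $\lambda$ so that $\varepsilon=\pm1$.

The divisor $Z$ has degree three and is invariant under $u\mapsto-u$, so it contains a fixed point of this map, say $Q$. It then does not contain $I(Q)$, and therefore $Z=Q+D_b$ for some $b\in\C-\{0\}$. Invariance under conjugation shows that $b$ is real. Since $(dz)=P+Q+I(Q)-3I(P)$, comparison with \eqref{eq:Z} gives
\[
\phi_3=A\,\frac{(z-b)(z-\varepsilon/b)}{z^2}\,dz,\qquad A\in\C-\{0\}.
\]
This form has no residue by Lemma~\ref{lm:end}, so $b^2=-\varepsilon$. Hence $\varepsilon=-1$ and $b=\pm1$. Changing the sign of $\lambda$ if necessary, we take $b=-1$. Now $\phi_3=A\,d(z+1/z)$, and $A$ is imaginary by \eqref{eq:I}. After multiplying $X'$ by a nonzero real number, $A=i$.

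Finally, put $s=z(Q)\in\R-\{0\}$ and $w=g\,(z-1)/(z+1)$. By \eqref{eq:Z} and \eqref{eq:I},
\[
(w)=P+Q-I(P)-I(Q),\qquad w\circ I=-1/\bar w .
\]
The first relation gives $w^2=Cz(z-s)/(1+sz)$ for a constant $C$, and the second gives $|C|=1$. After a rotation about the $x_3$-axis, $C=1$. Since $z$ has degree two on both surfaces, $(z,w)$ maps $\overline M$ biholomorphically onto $\overline M_s$, and it carries the data of $X'$ to \eqref{eq:data}. By Theorem~\ref{th:exist}, $s=s_1$ or $s=s_2$.
\end{proof}

Theorems~\ref{th:exist} and \ref{th:uniq} together prove Theorem B.

\end{document}
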